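\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{teoA}{Theorem A}

\title[Partial hyperbolicity on Seifert manifolds]{A shorter proof of the obstruction to partial hyperbolicity on Seifert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hammerlindl, Potrie and Shannon showed that a Seifert manifold with hyperbolic base covers the unit tangent bundle of that base if it carries a partially hyperbolic diffeomorphism which is transitive, dynamically coherent, or homotopic to the identity. We give a shorter proof. It makes no orientability assumption.
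\end{abstract}

\maketitle

\section{Introduction}

A basic problem about partially hyperbolic diffeomorphisms in dimension three is to decide which manifolds carry them. For Anosov flows on Seifert manifolds the answer is due to Ghys \cite{Ghys} and Barbot \cite{Barbot}: the manifold has to be a finite cover of the unit tangent bundle of a hyperbolic orbifold. Hammerlindl, Potrie and Shannon \cite{HPS} found the same obstruction for three large classes of partially hyperbolic diffeomorphisms.

Later work has gone further, by considerably longer arguments. Hammerlindl and Potrie \cite{HP} removed the dynamical hypotheses, building on \cite{HPS}. Fenley and Potrie \cite{FP} classified the transitive diffeomorphisms on all 3-manifolds whose fundamental group has exponential growth. Our aim is only to simplify the proof of the original theorem.

\subsection{Statement of the result}

\begin{teoA}
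Let $M$ be a closed Seifert fiber space over a hyperbolic orbifold $\Sigma$, and let $f:M\to M$ be partially hyperbolic. Suppose that $f$ is transitive (or just chain recurrent), dynamically coherent, or homotopic to the identity. Then there is a finite covering $M\to T^1\Sigma$ which induces the identity on $\Sigma$.
\end{teoA}

This is Theorem C of \cite{HPS}, and it contains Theorems A and B there. In particular $M$ carries an Anosov flow, namely the lifted geodesic flow. If $M$ is a circle bundle, its Euler number divides $\chi(\Sigma)$.

\subsection{Comparison with earlier proofs}
We keep the plan of \cite{HPS}: exclude vertical leaves, and then map $M$ to $T^1\Sigma$ using the stable direction. We also keep its three outside inputs, which are theorems of Burago--Ivanov, Rodriguez Hertz--Rodriguez Hertz--Ures and Brittenham. Beyond these we use only classical facts. No result proved in \cite{HPS}, \cite{HP} or \cite{FP} is used.

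The main saving is in the coherent case. In \cite{HPS} it requires periodic boundary leaves, a graph transform, surgery on center arcs, and a study of completeness and holonomy in the style of \cite{BW}. Here we iterate a single loop in a vertical leaf, and its limit is an essential center loop in a place where none can exist. The diameter estimate behind this is related to estimates in \cite[Section 5.4]{HPS} and \cite{HP}.

Three further tools of \cite{HPS} disappear.
\begin{itemize}
\item A remark about non-crossing leaves replaces the use of Sacksteder's theorem.
\item A count of closed transversals replaces the appendix on quasigeodesics.
\item Averaging along the fibers produces the covering directly, in place of the classification in \cite{Ham} and computations with Seifert invariants.
\end{itemize}
The trapping argument in the transitive case and the map to $T^1\Sigma$ are those of \cite{HPS}. So is the comparison of growth rates in the identity class, an idea that goes back to \cite{BBI}.

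At one point we say more than \cite{HPS}. When the invariant bundles are not orientable, that paper passes to a finite cover and compares their orientations with the orientation of the fibers. The comparison is immediate if a fibering preserved by the deck group is transverse to $E^{cs}$ and $E^{cu}$. Brittenham's theorem, however, only gives a fibering transverse to an approximating foliation, and neither of these need be preserved by the deck group. Proposition \ref{p.sign} supplies the comparison. In the transitive case, \cite{FP} deals with orientability in another way, through the classification.

\subsection{Organization of the paper}
Section \ref{s.prelim} collects background. Section \ref{s.vertical} states that there are no vertical leaves, and Sections \ref{s.coherent} and \ref{s.other} prove it. Section \ref{s.cover} finishes the proof of Theorem A for orientable bundles. Section \ref{s.orient} removes that assumption.

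\section{Preliminaries}\label{s.prelim}

\subsection{Seifert fiber spaces}
As in \cite{HPS}, the only singularities of $\Sigma=\HH/\Gamma$ are cone points. The manifold $M$ is modeled on $\HH\times\R$ or on $\widetilde{SL}_2$ \cite{Scott}. In both cases we may write its universal cover as $\tilde M=\HH\times\R$, with a metric bi-Lipschitz to the product metric. The fibers lift to the vertical lines, deck transformations map these lines isometrically to each other, and the class $c$ of a regular fiber acts by unit translation.

The subgroup $\langle c\rangle$ is characteristic in $\pi_1(M)$, with quotient $\Gamma$. Put
\[
\hat M=\tilde M/\langle c\rangle=\HH\times\R/\Z ,
\]
and let $p_0$ be the projection to $\HH$. The group $\Gamma$ acts freely and cocompactly on $\hat M$, and $f$ has a lift $\hat f$ which normalizes $\Gamma$. Tildes and hats always denote lifts to $\tilde M$ and $\hat M$.

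\subsection{Partially hyperbolic dynamics}
A $C^1$ diffeomorphism $f$ is \emph{partially hyperbolic} if it preserves a continuous splitting $TM=E^s\oplus E^c\oplus E^u$ into line bundles such that, for some $n$ and at every point,
\[
\|Df^n|_{E^s}\|<\min\{1,\|Df^n|_{E^c}\|\},\qquad
\|Df^n|_{E^u}\|>\max\{1,\|Df^n|_{E^c}\|\}.
\]
The bundles $E^s$ and $E^u$ are uniquely integrable, with leaves $W^s(x)$ and $W^u(x)$. The map is \emph{dynamically coherent} if there are invariant foliations tangent to $E^{cs}=E^s\oplus E^c$ and $E^{cu}=E^c\oplus E^u$. A transitive map is chain recurrent. For a chain recurrent map, the only open sets $U$ with $f^{-1}(\overline U)\subset U$ are $\emptyset$ and $M$.

Chain recurrence, coherence and being homotopic to the identity all pass to iterates, and to a suitable lift on the finite cover that orients the three bundles. \emph{Until Section \ref{ss.end} we assume that the bundles are oriented.} Taking an iterate, we also assume that $Df$ preserves their orientations and that
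\[
\|Df|_{E^s}\|\le\mu,\qquad \|Df^{-1}|_{E^u}\|\le\mu \qquad\text{for some }\mu<1 .
\]
Every statement about $E^{cs}$ has a counterpart for $E^{cu}$, obtained by inverting $f$.

\subsection{Branching foliations}
Our foliations have $C^1$ leaves and a continuous tangent plane field. A \emph{branching foliation} is a family of complete immersed surfaces which covers $M$ and has no topological crossings.

\begin{thm}[Burago--Ivanov \cite{BI}]\label{t.BI}
There is an $f$-invariant branching foliation $\cF$ tangent to $E^{cs}$. For every $\eps>0$ there are a foliation $\cW$, with tangent planes $\eps$-close to $E^{cs}$, and a continuous map $h:M\to M$, $\eps$-close to the identity, with the following property. The lift $\tilde h$ maps each leaf of $\tilde\cW$ diffeomorphically onto a leaf of $\tilde\cF$, with continuous leafwise derivative, and this is a bijection between the two sets of leaves.
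\end{thm}

For the bijection, see \cite[Appendix A.1]{BFP}. We always take $\eps$ small. In the coherent case we let $\cF=\cW$ be the invariant foliation and $h$ the identity.

\begin{thm}[Rodriguez Hertz--Rodriguez Hertz--Ures \cite{HHU}]\label{t.HHU}
If a partially hyperbolic diffeomorphism of a closed orientable 3-manifold has a torus tangent to $E^{cs}$, then the fundamental group of the manifold is solvable.
\end{thm}

So in our setting there is no such torus, and $\cW$ has no compact leaf. The leaves of $\tilde\cW$ and $\tilde\cF$ are then properly embedded planes, by Novikov's theorem and \cite{BI}. Each of them separates $\tilde M$, so \emph{a transversal to $\tilde\cW$ meets every leaf at most once}.

\subsection{Horizontal and vertical leaves}

\begin{thm}[Brittenham \cite{Bri1,Bri2}; see also {\cite[\S4.10]{Cal}}]\label{t.Brit}
Let $\cW$ be a foliation without compact leaves of a closed orientable Seifert fiber space. There is a homeomorphism $\psi$ isotopic to the identity such that each leaf of the foliation $\psi(\cW)$ is either a union of fibers or transverse to the fibers.
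\end{thm}

The corresponding leaves of $\cW$ are called \emph{vertical} and \emph{horizontal}. Put $p=p_0\circ\hat\psi$. This is a $\Gamma$-equivariant map at bounded distance from $p_0$. When we discuss $\cW$, ``fiber'' means fiber of $p$.

\begin{lemma}\label{l.leaves}\leavevmode
\begin{enumerate}
\item A horizontal leaf of $\hat\cW$ is a plane on which $p$ is injective. Each of its points lies in a foliation box that no leaf of $\hat\cW$ meets in two plaques.
\item A vertical leaf of $\hat\cW$ is a cylinder $p^{-1}(\ell)$, where $\ell$ is a properly embedded line. Its fibers have leafwise diameter at most a uniform constant $D$.
\item The union of the vertical leaves is closed and is not all of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
A fiber that meets a horizontal leaf meets no vertical one, so it is a transversal. Its lift to $\tilde M$ therefore meets each leaf at most once. This gives the first sentence of (1). For the second, take a box whose plaques all cross a short arc of the fiber.

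A vertical leaf of $\tilde\cW$ is a properly embedded plane made of fibers. This gives (2), with $D$ provided by compactness.

Transversality to the fibers is an open condition. If all leaves were vertical, they would project to a $\Gamma$-invariant foliation of $\HH$, and so to a foliation of a closed hyperbolic surface. This is impossible.
\end{proof}

Thus a leaf is vertical exactly when its lifts to $\tilde M$ are $c$-invariant. We use this as the definition for leaves of $\cF$. By Theorem \ref{t.BI}, the vertical leaves of $\cF$ are the images under $h$ of the vertical leaves of $\cW$.

Pull back the positive unit vector field of $E^s$ by $h$, leaf by leaf. It generates a continuous flow $\phi^t$ tangent to $\cW$, and $h$ maps orbits of $\phi^t$ to stable leaves run at unit speed.

\begin{lemma}\label{l.PB}
The time that an orbit of $\phi^t$ spends in a leafwise unit ball of $\tilde\cW$ is uniformly bounded. If there are no vertical leaves, then the length of a stable leaf of $\hat M$ inside a unit ball of $\hat M$ is also uniformly bounded.
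\end{lemma}

\begin{proof}
By Poincar\'e--Bendixson, an orbit of a flow without zeros on a plane crosses each flow box at most once. A bounded number of flow boxes of fixed size covers any leafwise unit ball, which proves the first claim. For the second, Lemma \ref{l.leaves}(1) shows that a leaf of $\hat\cW$ is a plane meeting each ball of radius $2$ in a bounded number of plaques. Now apply the first claim and the map $h$.
\end{proof}

\section{Vertical leaves}\label{s.vertical}

\begin{thm}\label{t.novert}
If $f$ is chain recurrent, dynamically coherent, or homotopic to the identity, then the center-stable and center-unstable branching foliations have no vertical leaves.
\end{thm}

Let $\Lambda^{cs}$ and $\Lambda^{cu}$ be the unions of the vertical leaves of these two branching foliations. For a set $X$, let $W^u_r(X)$ be the union of the open unstable arcs of radius $r$ centered on $X$. Define $W^s_r(X)$ in the same way.

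\begin{lemma}\label{l.Lambda}
The set $\Lambda^{cs}$ is compact, invariant, and different from $M$. The sets $W^u_r(\Lambda^{cs})$ are open.
\end{lemma}

\begin{proof}
Compactness follows from Lemma \ref{l.leaves}(3), and invariance holds because $\langle c\rangle$ is characteristic. Through each of its points $\Lambda^{cs}$ contains a disk transverse to $E^u$, so $W^u_r(\Lambda^{cs})$ is open.

Suppose that $\Lambda^{cs}=M$. Let $L$ be any leaf of $\tilde\cF$ and $V$ a component of its complement. Each $x\in V$ lies on a $c$-invariant leaf. That leaf does not cross $L$, so $c^{\pm1}x\in\overline V$. Hence $\overline V$ is $c$-invariant, and so is its boundary $L$. Every leaf is then vertical, contrary to Lemma \ref{l.leaves}(3).
\end{proof}

\section{Dynamically coherent case}\label{s.coherent}

Assume that $f$ is dynamically coherent and that one of the two foliations has a vertical leaf. Center leaves are the components of intersections of center-stable and center-unstable leaves. Consider
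\[
Z=\Lambda^{cs}\setminus\bigcup_{r>0}W^s_r(\Lambda^{cu}).
\]
This set is compact, invariant, saturated by stable leaves, and disjoint from $\Lambda^{cu}$.

If $Z$ is empty, then $\Lambda^{cs}\subset W^s_r(\Lambda^{cu})$ for some $r$, and forward iteration gives $\Lambda^{cs}\subset\Lambda^{cu}$. If the reverse inclusion held too, the nonempty set $\Lambda^{cs}=\Lambda^{cu}$ would be saturated by both foliations. It would then equal $M$, contrary to Lemma \ref{l.Lambda}. So, replacing $f$ by $f^{-1}$ if necessary, we may assume that $Z\ne\emptyset$. We work in $\hat M$.

\subsection{Stable arcs crossing annuli}

\begin{lemma}\label{l.length}
The length of a stable leaf of $\hat Z$ inside a unit ball of $\hat M$ is uniformly bounded. In particular, these leaves are properly embedded.
\end{lemma}

\begin{proof}
It suffices to show that such a leaf meets each center-unstable leaf at most once, since it then crosses each small product box at most once. If it met one twice, forward iteration would give arbitrarily short stable arcs in $\hat Z$ with both ends on one center-unstable leaf. But the center-unstable leaves through the compact set $Z$ are horizontal. A short enough arc therefore lies in one of the boxes of Lemma \ref{l.leaves}(1), and it joins two different plaques of that box. This is a contradiction.
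\end{proof}

By an \emph{annulus} we mean the compact region between two fibers in a vertical center-stable leaf. It is \emph{crossed} if it contains a stable arc of $\hat Z$ joining its two boundary circles. A vertical center-stable leaf is \emph{good} if all of its annuli are crossed. Goodness is preserved by $\Gamma$. It is also preserved by $\hat f$, since every annulus of $\hat f(L)$ lies in the image of an annulus of $L$.

\begin{lemma}\label{l.good}
The union of the good leaves is closed and nonempty.
\end{lemma}

\begin{proof}
Let $x_j\to x$ in $\hat\Lambda^{cs}$. Every annulus in the leaf of $x$ is a limit of annuli in the leaves of the $x_j$, at bounded leafwise distance from $x_j$. If these annuli are crossed, the crossing arcs have bounded length by Lemma \ref{l.length}, and so the limit annulus is crossed. This proves that the union is closed.

A stable ray in $\hat Z$ is proper, so it tends to one end of its cylinder and crosses all annuli far enough out in that end. Take points going to infinity along the ray, and translate them by $\Gamma$ so that a subsequence converges. By the previous paragraph, the leaf through the limit point is good.
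\end{proof}

\subsection{Bounded diameters}
Diameters are measured inside leaves.

\begin{lemma}\label{l.diam}
There is $n\geq1$ such that, for each compact connected subset $E$ of a good leaf, the sets $\hat f^{jn}(E)$ with $j\ge0$ have bounded diameter.
\end{lemma}

\begin{proof}
Let $A$ be the union of the fibers that meet $E$. Choose a shortest path in the leaf between two points of $E$ on the extreme fibers of $A$. This path meets every fiber of $A$, so $A$ lies within distance $D$ of a path of length at most $\diam E$. By Lemma \ref{l.length}, a stable arc $J$ of $\hat Z$ crossing $A$ has length at most $K(\diam E+1)$, with $K$ uniform. (If $A$ is a single fiber, let $J$ be a point of $A$.)

The arc $J$ meets every fiber of $A$, so $E$ lies within distance $D$ of $J$. Therefore
\[
\diam\hat f^n(E)\le \mu^nK(\diam E+1)+C_n ,
\]
where $C_n$ depends only on $D$ and the Lipschitz constant of $f^n$. Choose $n$ with $\mu^nK<1/2$ and iterate the inequality.
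\end{proof}

\subsection{The limit loop}
In a good leaf, choose an essential loop $E$ made of finitely many stable arcs and center arcs. The loops $\hat f^{jn}(E)$ have bounded diameter, and the lengths of their stable arcs tend to zero. Translate them by $\Gamma$ and pass to a subsequence, so that their base points converge to a point of a good leaf $L$.

We claim that some center leaf in $L$ contains an essential loop. If the center arcs have bounded length, a subsequence of the loops converges to an essential loop in $L$ made of center arcs alone. By coherence it lies in a single center leaf. If their lengths are unbounded, a limit of them contains a center ray that stays in a compact part of the cylinder $L$. Poincar\'e--Bendixson then gives a closed center leaf, and this leaf cannot bound a disk. The claim follows.

The loop is essential in $\hat M$ and lies in a center-unstable leaf. That leaf is vertical by Lemma \ref{l.leaves}(1), so the loop lies in $\hat\Lambda^{cu}$. But an essential loop in a good leaf meets $\hat Z$, because it meets any arc that crosses an annulus containing it. This contradicts $Z\cap\Lambda^{cu}=\emptyset$, and proves the coherent case of Theorem \ref{t.novert}.

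\section{Proof of Theorem \ref{t.novert}}\label{s.other}

Two cases remain. By symmetry it is enough to show that $\Lambda^{cs}$ is empty.

\subsection{Transitive case}
For small $r$, Lemma \ref{l.Lambda} shows that $U=W^u_r(\Lambda^{cs})$ is open, is not $M$, and satisfies $f^{-1}(\overline U)\subset U$. If $f$ is chain recurrent, then $U$ is empty.

\subsection{Homotopic to the identity}

\begin{lemma}\label{l.growth}
For $r\ge1$, the intersection of a vertical leaf of $\tilde\cW$ with a ball of radius $r$ in $\tilde M$ is covered by $O(r^2)$ leafwise unit balls. The constant is uniform.
\end{lemma}

\begin{proof}
Every leaf of $\cW$ is noncompact, and so meets a closed transversal. By compactness there is a finite union $\tau$ of closed transversals such that every point of $M$ is within bounded leafwise distance of $\tau$.

Let $W=p^{-1}(\ell)$ be a vertical leaf of $\hat\cW$, and let $t$ be a component of $\hat\tau$ that meets $W$. The preimage of $W$ in $\tilde M$ is a single leaf. Hence $t$ is a properly embedded line and meets $W$ exactly once. So $p(t)$ is a proper curve in $\HH$ which crosses $\ell$ exactly once.

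Let $a$ and $b$ be the first and last points of $\ell$ in a closed disk of radius $r$. If $p(t)$ crosses $\ell$ between $a$ and $b$, then it also meets the geodesic segment $[a,b]$, since a proper curve cannot cross a closed curve just once. By cocompactness, only $O(r)$ components of $\hat\tau$ have a projection meeting $[a,b]$. Thus the part of $W$ over the disk is covered by $O(r)$ leafwise balls of bounded radius.

Lift each of these balls to $\tilde M=\HH\times\R$. A ball of radius $r$ meets only $O(r)$ of its translates by powers of $c$, and the lemma follows.
\end{proof}

If $f$ is homotopic to the identity, it has a lift $\tilde f$ at bounded distance from the identity. Suppose that $J$ is a unit stable arc in a vertical leaf of $\tilde\cF$. Then $\tilde f^{-n}(J)$ lies in a vertical leaf and in a ball of radius $O(n)$. Pull it back by $\tilde h$ and apply Lemmas \ref{l.PB} and \ref{l.growth}. They show that its length is $O(n^2)$, whereas this length is at least $\mu^{-n}$. This contradiction completes the proof of Theorem \ref{t.novert}.

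\section{Proof of Theorem A: orientable bundles}\label{s.cover}

Suppose that $\cW$ has no vertical leaves. It is cooriented by $E^u$, so the fibers can be oriented. Since $M$ is orientable, so is $\Sigma$. Then $\R/\Z$ acts by rotating the fibers of both $\hat M$ and $T^1\HH$, and both actions commute with $\Gamma$. We write them as $\theta\cdot x$.

\begin{lemma}\label{l.average}
Let $v:\hat M\to T^1\HH$ be a continuous $\Gamma$-equivariant map such that $v(x)$ is based at $p_0(x)$, and let $d$ be its degree on the fibers. Then $d\neq0$, and there is another such map $w$ with
\begin{equation}\label{e.affine}
w(\theta\cdot x)=(d\theta)\cdot w(x).
\end{equation}
\end{lemma}

\begin{proof}
Write $v(\theta\cdot x)=(d\theta+a_x(\theta))\cdot v(x)$, where $a_x:\R/\Z\to\R$ is continuous and $a_x(0)=0$. Define
\[
w(x)=\Big(\int_0^1a_x(\theta)\,d\theta\Big)\cdot v(x).
\]
This map is continuous and equivariant. The identity $a_{\theta\cdot x}(\theta')=a_x(\theta+\theta')-a_x(\theta)$ gives \eqref{e.affine}. If $d$ were zero, $w$ would be a $\Gamma$-invariant unit vector field on $\HH$. This is excluded by the Poincar\'e--Hopf theorem on a closed surface covering $\Sigma$.
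\end{proof}

For $x\in\hat M$, the points $x$ and $\phi^1(x)$ lie in one leaf of $\hat\cW$. This leaf is a plane, so the flow has no closed orbit in it and the two points are distinct. By Lemma \ref{l.leaves}(1), $p(\phi^1(x))\neq p(x)$. Let $v(\hat\psi(x))$ be the unit vector at $p(x)$ that points towards $p(\phi^1(x))$.

Lemma \ref{l.average} turns $v$ into a map $w$. By \eqref{e.affine}, $w$ is an equivariant $|d|$-fold covering of $T^1\HH$, so it descends to a covering $M\to T^1\Sigma$. Together with Theorem \ref{t.novert}, this proves Theorem A when the bundles are orientable.

\section{Extension to non-orientable bundles}\label{s.orient}

We first stay in the setting of Section \ref{s.cover} and fix an orientation of the fibers. Consider a foliation which is close to $E^{cs}$ and can be isotoped to be transverse to all the fibers. After the isotopy, its leaves lift to graphs over $\HH$ in $\HH\times\R$. Call the foliation \emph{upward} if the positive side of each graph, as defined by $E^u$, is the upper side. Otherwise call it \emph{downward}.

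\begin{prop}\label{p.sign}
The plane field $E^{cs}$ is not both a uniform limit of upward foliations and a uniform limit of downward foliations.
\end{prop}

In the next two subsections we suppose that it is both. We will find a stable leaf that follows a closed geodesic, and see that $f$ cannot contract such a leaf.

\subsection{Future and past at infinity}
A piecewise $C^1$ path or ray is \emph{positive} if it points to the positive side of $E^{cs}$, at an angle bounded away from zero. It is then positively transverse to every foliation close enough to $E^{cs}$. Write $x\prec y$ if there is a positive path from $x$ to $y$.

There is no positive loop in $\hat M$. Indeed, such a loop would lift to a path from a point $y$ to $c^ky$. An upward foliation would force $k>0$, and a downward one would force $k<0$.

The next lemma is the classical argument of Novikov and Goodman \cite{Goo}, applied to a plane field.

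\begin{lemma}\label{l.reach}
In $M$, one has $x\prec y$ for all $x$ and $y$.
\end{lemma}

\begin{proof}
The set $U=\{y:x\prec y\}$ is open and nonempty, and a positive path starting in $\overline U$ enters $U$ at once. Take $y\in\partial U$ and a closed cone with vertex $y$ lying strictly on the positive side of $E^{cs}$. Near $y$, and with $y$ removed, this cone lies in $U$ and the opposite cone misses $\overline U$. So $\partial U$ is locally a differentiable graph tangent to $E^{cs}$. It is therefore a closed oriented $C^1$ surface with a nonvanishing vector field, that is, a union of tori. By Theorem \ref{t.HHU} it is empty.
\end{proof}

For $x\in\hat M$, let $F(x)\subset\partial\HH$ be the set of points $\zeta$ such that some positive ray from $x$ has a projection converging to $\zeta$. Define $P(x)$ in the same way with reversed positive rays. Both families of sets are $\Gamma$-equivariant.

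For each $z$, the set $\{y:y\prec z\}$ is open. It is also saturated by stable leaves. To see this, let $X^s$ and $X^u$ be the positive unit fields of $E^s$ and $E^u$. By unique integrability, integral curves of $\pm X^s+\delta X^u$ converge to stable arcs as $\delta\to0^+$, and these curves are positive. It follows that
\begin{equation}\label{e.open}
\{x:\zeta\in F(x)\}\text{ and }\{x:\zeta\in P(x)\}\text{ are open unions of stable leaves.}
\end{equation}

\begin{lemma}\label{l.unlinked}
The sets $F(x)$ and $P(x)$ are infinite. No four distinct points in cyclic order belong alternately to $F(x)$ and to $P(x)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l.reach}, for all $x,y\in\hat M$ there is $g\in\Gamma$ with $x\prec gy$, and then $gF(y)\subset F(x)$. So all the sets $F(x)$ have the same cardinality. When $y=x$, the element $g$ has infinite order, because there are no positive loops. Its attracting fixed point then belongs to $F(x)$. If the sets $F(x)$ were finite, \eqref{e.open} would make them locally constant. They would then all equal one nonempty finite $\Gamma$-invariant subset of $\partial\HH$, which is impossible. The same argument applies to $P(x)$.

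Suppose now that four points alternate, and lift $x$ to $\tilde M$. The two positive rays from $x$ form a proper curve $\ell^+$. By \eqref{e.open}, we may start the two reversed rays at a nearby point $x'\prec x$. They form a proper curve $\ell^-$. For any foliation close enough to $E^{cs}$, the leaf through $x$ has $\ell^+$ in the closure of its positive side and $\ell^-$ on its negative side.

The projections of $\ell^+$ and $\ell^-$ to $\HH$ have interlaced endpoints, so their algebraic intersection number is $\pm1$. Let $k$ be the linking number of the two curves, that is, the algebraic number of crossings at which $\ell^+$ passes over $\ell^-$. Since the four endpoints are distinct, $k$ is unchanged by an isotopy of $\tilde M$ that moves points a bounded distance. The isotopy of an upward foliation puts $\ell^+$ over $\ell^-$ at every crossing, so $k=\pm1$. The isotopy of a downward foliation puts it under at every crossing, so $k=0$. This is a contradiction.
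\end{proof}

In particular $F(x)$ and $P(x)$ share at most three points, so we can choose $a\in F(x)\setminus P(x)$ and $b\in P(x)\setminus F(x)$. Along either arc from $a$ to $b$, no point of $P(x)$ comes strictly before a point of $F(x)$. Hence the two sets lie in complementary closed arcs.

Let $I^+(x)$ be the union of the open arcs that have both endpoints in $F(x)$ and contain no point of $P(x)$. Define $I^-(x)$ by exchanging $F$ and $P$. Then $I^+(x)$ and $I^-(x)$ are disjoint nonempty open arcs. They are equivariant, and constant along stable leaves.

Moreover, the sets
\[
O^\pm=\{(x,\zeta):\zeta\in I^\pm(x)\}\subset\hat M\times\partial\HH
\]
are open. Indeed, let $(a,a')$ be one of the arcs defining $I^+(x)$, and choose $b\in P(x)$ outside its closure. For $y$ near $x$ we have $a,a'\in F(y)$ and $b\in P(y)$. Lemma \ref{l.unlinked} then gives $(a,a')\subset I^+(y)$.

\subsection{A stable leaf along a closed geodesic}
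Fix a hyperbolic element $\gamma\in\Gamma$, with fixed points $\zeta_1$ and $\zeta_2$.

\begin{lemma}\label{l.axis}
Some stable leaf of $\hat M$ projects into a bounded neighborhood of the axis of $\gamma$.
\end{lemma}

\begin{proof}
The quotient $(\hat M\times\partial\HH)/\Gamma$ is compact. Choose continuous $\Gamma$-invariant functions $\rho^\pm\ge0$ that are positive exactly on $O^\pm$. Let $\nu^\pm_x$ be the measure with density $\rho^\pm(x,\cdot)$ with respect to the visual measure at $p_0(x)$. Normalize $\rho^\pm$ so that each of these measures has mass $1/2$, and put $\nu_x=\nu^+_x+\nu^-_x$. The densities are uniformly bounded.

Orient all arcs counterclockwise. Let $\vartheta(x,\zeta)\in\R/\Z$ be the $\nu_x$-mass of the arc from the initial point of $I^+(x)$ to $\zeta$. This function is continuous, since it equals $\nu_x[b,\zeta]-\nu^-_x[b,a]$ for any $a\in I^+(x)$ and $b\in I^-(x)$, and $a,b$ can be kept fixed as $x$ varies locally.

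There is exactly one $\zeta$ with $\vartheta(x,\zeta)=1/4$. Let $v(x)$ be the unit vector at $p_0(x)$ pointing to it. By Lemma \ref{l.average}, $v$ has some degree $d\ne0$ on the fibers. Each $\vartheta(x,\cdot)$ has degree one, so $\vartheta(\cdot,\zeta_1)$ has degree $-d$ on the fibers.

Put $m(x)=\nu_x[\zeta_1,\zeta_2]$. Since the densities are bounded, there is $R$ with the following property: when $p_0(x)$ is at distance at least $R$ from the axis, $m(x)<1/2$ on one side of the axis and $m(x)>1/2$ on the other. Take a segment of length $2R$ that is orthogonal to the axis at its midpoint, and let $A\subset \hat M$ be its preimage. The map
\[
(\vartheta(\cdot,\zeta_1),m):A\to\R/\Z\times[0,1]
\]
sends the two boundary circles of $A$ to essential loops on opposite sides of $\R/\Z\times\{1/2\}$. It therefore takes the value $(0,1/2)$ at some point $x$.

At this point the arc $[\zeta_1,\zeta_2]$ contains $I^+(x)$ and misses $I^-(x)$. The same is then true at every point of $W^s(x)$, so $m=1/2$ on $W^s(x)$. Hence this leaf projects within distance $R$ of the axis.
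\end{proof}

\begin{proof}[Proof of Proposition \ref{p.sign}]
Let $W^s(x)$ be the leaf given by Lemma \ref{l.axis}. By Lemma \ref{l.PB} it is proper, and its length over a piece of the axis is at most linear in the length of that piece. Replacing $\gamma$ by $\gamma^{-1}$ if necessary, we find for every $j\geq 1$ a stable arc of length at most $Kj$ from $x$ to a point at bounded distance from $\gamma^jx$.

Apply $\hat f^n$, and put $\gamma_n=\hat f^n\gamma\hat f^{-n}\in\Gamma$. We obtain
\[
\operatorname{dist}\big(\hat f^n(x),\gamma_n^j\hat f^n(x)\big)\le\mu^nKj+C_n ,
\]
where $C_n$ does not depend on $j$. Dividing by $j$ and letting $j\to\infty$ shows that the translation length of $\gamma_n$ in $\HH$ is $O(\mu^n)$. But in the cocompact group $\Gamma$, the translation lengths of elements of infinite order are bounded away from zero.
\end{proof}

\subsection{End of the proof}\label{ss.end}
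Now let $M$ and $f$ be as in Theorem A, with no assumption on orientations. Let
\[
o_s,\ o_c,\ o_u,\ o_\Sigma,\ o_F:\pi_1(M)\to\{\pm1\}
\]
be the orientation characters of the three bundles, of the base and of the fibers. Let $N\to M$ be the normal cover given by the common kernel of $o_s$, $o_c$ and $o_u$. All the previous results apply to $N$.

By Section \ref{s.cover}, the Euler number of $N$ is not zero. Reversing the orientation changes its sign, so every deck transformation preserves the orientation of $N$. This means that $o_so_co_u=o_\Sigma o_F=1$.

If $o_u(g)\ne o_F(g)$ for some $g$, then $g$ acts on $N$ preserving $E^{cs}$ and exchanging upward and downward foliations. The foliations $\cW$ and $g(\cW)$, for $\eps\to0$, then contradict Proposition \ref{p.sign}. So $o_u=o_F$, and by symmetry $o_s=o_F$. Altogether,
\[
o_s=o_u=o_F=o_\Sigma,\qquad o_c=1 .
\]
If $\Sigma$ is orientable, then $N=M$ and Theorem A is proved.

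Otherwise $N=\hat M/\Gamma_+$, where $\Gamma_+\subset\Gamma$ is the orientation preserving subgroup. Let $w:\hat M\to T^1\HH$ be the $\Gamma_+$-equivariant covering from Section \ref{s.cover}. We adjust it so that it commutes with an element $g\in\Gamma\setminus\Gamma_+$.

Since $g$ reverses both circle actions, the map $g^{-1}wg$ also satisfies \eqref{e.affine}. Hence $g^{-1}wg=a\cdot w$ for a $\Gamma_+$-invariant function $a:\HH\to\R/\Z$. Conjugating once more gives $a\circ g=a$. So $a$ is a function on the non-orientable surface $S$ underlying $\Sigma$. We look for a function $b$ on the orientation double cover $S_+$ such that
\[
a=b+b\circ g .
\]

On homotopy classes, $b\mapsto b+b\circ g$ is the transfer map in the exact sequence
\[
H^1(S_+;\Z)\longrightarrow H^1(S;\Z)\longrightarrow H^2(S;\Z^{\mathrm{or}})\cong\Z ,
\]
where $\Z^{\mathrm{or}}$ is the orientation local system. The image of the transfer contains $2H^1(S;\Z)$, and $\Z$ has no torsion, so the transfer is onto. The equation can therefore be solved up to a null-homotopic error. We remove the error by lifting it to $\R$ and adding half of it to $b$.

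Now $g^{-1}(b\cdot w)g=(a-b\circ g)\cdot w=b\cdot w$. So $b\cdot w$ is a $\Gamma$-equivariant finite covering $\hat M\to T^1\HH$, and it descends to the required covering $M\to T^1\Sigma$. This proves Theorem A. \qed

\end{document}
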